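# Distributed Optimization over Bursty Networks via Relaxed ADMM: Instability and Worst-Case Linear Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxed ADMM solves convex problems over lossy networks for every penalty $\rho>0$ and relaxation $\alpha\in(0,1)$, provided that the losses are i.i.d. over time. We prove that this robustness does not survive channel memory. On every connected graph other than a star, and for every $\alpha$, a single Gilbert–Elliott link with nonzero memory makes the algorithm fail on some convex quadratic problem. On paths and cycles, and on all these graphs when the memory or $\alpha$ is small, the costs can be taken smooth and strongly convex and the iterates diverge exponentially with probability one. Identical slowly fading links cause mean-square divergence on every graph with at least three nodes. Conversely, a penalty below an explicit multiple of the strong convexity modulus gives global linear convergence under arbitrarily dependent losses, as long as no link is starved. Together, these results show that the best worst-case rate over all tunings is $1-\Theta(1/\kappa)$, where $\kappa$ is the condition number.

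## I. Introduction

Many tasks in estimation, control and learning require $N$ agents to solve
$$\min_{x\in\mathbb R^n}\sum_{i=1}^N f_i(x),$$
where each agent knows one convex cost and communicates only with its neighbors. On wireless networks packets are lost, and the losses come in bursts. The classical model of this behavior is the two-state Markov channel of Gilbert and Elliott [2], [3].

One class of methods tolerates such losses by design. It includes Newton and gradient tracking schemes with running sums [4], [5], and projective splitting [6]. Dual ascent with small steps also tolerates bounded delays [7].

A second class relies on randomized fixed-point iterations [8]–[10]. Its main representative for lossy networks is the *relaxed ADMM* (R-ADMM) of Bastianello, Carli, Schenato and Todescato [1], which simply skips an update when a packet is missing. In [1] it is shown to converge almost surely for all $\rho>0$ and $\alpha\in(0,1)$, and locally linearly for strongly convex $\mathcal C^2$ costs. Global linear convergence under metric subregularity is proved in [11]. These results assume losses that are i.i.d. over time.

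Less is known without this assumption. Cyclic coordinate updates converge with decreasing steps, or with small constant steps under quasi-strong monotonicity [12]. In [13], averaging theory is applied to a gradient tracking scheme with small gains that uses R-ADMM as its consensus block. To the best of our knowledge, it has remained open whether R-ADMM itself needs independent losses, or whether a small $\alpha$, chosen from the channel statistics, can replace independence.

We answer both questions. The contribution is threefold:

- We prove that one Gilbert–Elliott link with nonzero memory, however weak, can make R-ADMM fail for any given $\alpha$. We also prove divergence for generic heterogeneous channels on paths and cycles, and for identical slowly fading channels.
- We prove global linear convergence under arbitrarily dependent losses when $\rho$ is below an explicit threshold. The threshold depends neither on $N$ nor on the smoothness constant.
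- We show that the best worst-case rate under correlated losses is $1-\Theta(1/\kappa)$.

Section II recalls the algorithm and the loss models. Section III proves convergence, and Section IV presents the instability results and the worst-case rate. Section V concludes. The proofs are in the appendices.

## II. Preliminaries

### A. Notation

The graph $\mathcal G=(\mathcal V,\mathcal E)$ is undirected and connected. Node $i$ has neighbors $\mathcal N_i$ and degree $d_i$. We write $d=\max_i d_i$, and $\lambda_{\mathcal G}\le 2d$ for the second smallest eigenvalue of the Laplacian. Each edge carries two *links* $(i,j)$ and $(j,i)$, so there are $M=2|\mathcal E|$ links.

For a vector $z=(z_{ij})$ indexed by links, put $Z_i=\sum_{j\in\mathcal N_i}z_{ij}$ and $(Pz)_{ij}=z_{ji}$. We call $z$ a *flow* if $Pz=-z$. We identify $\mathbb C^n$ with $\mathbb R^{2n}$, set $\langle z,z'\rangle=z^*z'$, and denote the spectral radius by $\operatorname{sr}$.

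### B. Relaxed ADMM

Let $\beta_{ij}(k)=1$ if node $i$ receives a packet from $j$ at time $k$, and $\beta_{ij}(k)=0$ otherwise. Algorithm 2 of [1] is
$$
\begin{aligned}
x_i(k)&=\arg\min_x\Big\{f_i(x)-\langle Z_i(k),x\rangle+\tfrac{\rho d_i}{2}\|x\|^2\Big\},\\
z_{ij}(k+1)&=z_{ij}(k)+\alpha\beta_{ij}(k)\big(2\rho x_j(k)-z_{ji}(k)-z_{ij}(k)\big).
\end{aligned}\tag{1}
$$
An idle node does not evaluate $x_i(k)$ and sends nothing. With $B(k)=\operatorname{diag}(\beta_{ij}(k)I)$, the update reads $z(k+1)=z(k)+\alpha B(k)(Uz(k)-z(k))$. Here $(Uz)_{ij}=2\rho x_j-z_{ji}$ is the Peaceman–Rachford operator, which is nonexpansive. Define
$$y_{ij}=\frac{z_{ij}+z_{ji}}{2\rho},\qquad r_{ij}=x_j-y_{ij},$$
so that $Uz-z=2\rho r$. We have $y_{ij}(k+1)=(1-\alpha\beta_{ij}-\alpha\beta_{ji})y_{ij}+\alpha(\beta_{ij}x_j+\beta_{ji}x_i)$, and the first coefficient lies in $[-1,1]$. Hence
$$\|z(k)\|\le C(k+1)\Big(\|z(0)\|+\sum_{t<k}\|x(t)\|\Big).\tag{2}$$
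Exponential growth of $z$ therefore forces exponential growth of $x$ along a subsequence.

### C. Quadratic costs

For $f_i(x)=\frac12x^*Q_ix$, put $T_i=\rho d_i(Q_i+\rho d_iI)^{-1}$. Then
$$(Uz)_{ij}=\tfrac{2}{d_j}T_jZ_j-z_{ji},\qquad z(k+1)=(I-\alpha B(k)H)z(k),\qquad H=I-U.\tag{3}$$
Every Hermitian $T_i$ with $0\preceq T_i\preceq I$ arises from a convex quadratic cost, set to $+\infty$ outside the range of $T_i$.

Nonexpansiveness gives $\operatorname{Re}\langle z,Hz\rangle\ge\frac12\|Hz\|^2$, and the range of $H$ is the orthogonal complement of $F=\ker H$. The elements of $F$ are the primal–dual solutions. They have the form $z_{ij}=u+w_{ij}$, where $T_iu=u$ for all $i$ and $w$ is a flow with $T_i\sum_jw_{ij}=0$ for all $i$.

Let $D=\operatorname{diag}(p_{ij}I)$ with $0<p_{ij}\le p\le1$. We use two elementary facts.

**(F1)** The zero eigenvalue of $DH$ is semisimple, and every other eigenvalue $\xi$ satisfies $\operatorname{Re}(1/\xi)\ge1/(2p)$. The first claim follows from $F\cap DF^\perp=\{0\}$. For the second, insert $Hz=\xi D^{-1}z$ in the inequality above.

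**(F2)** If $\mathbb EB=D$, then $\mathbb E\|(I-\alpha BH)z\|^2_{D^{-1}}\le\|z\|^2_{D^{-1}}-\alpha(1-\alpha)\|Hz\|^2$. In particular, $I-\alpha DH$ is nonexpansive in this norm.

### D. Loss models

A *Gilbert–Elliott link* has a hidden stationary two-state Markov chain with transition probabilities in $(0,1)$. Given the state, it delivers with probability $p_{\rm g}$ or $p_{\rm b}$, where $0\le p_{\rm b}<p_{\rm g}\le1$. Its *memory* $\lambda\in(-1,1)$ is the second eigenvalue of the transition matrix. The deliveries are i.i.d. exactly when $\lambda=0$.

The convergence result needs only the following assumption. Let $\mathcal F_k$ be the $\sigma$-algebra generated by $B(0),\dots,B(k-1)$.

**Assumption 1.** There are an integer $\tau\ge1$ and $q>0$ such that, for every link and every $k$,
$$\mathbb P\big[\beta_{ij}(t)=1\text{ for some }k\le t<k+\tau\ \big|\ \mathcal F_k\big]\ge q .$$

It covers deterministic schedules with bounded bursts. It also covers losses driven by any finite irreducible Markov chain under which each link can deliver.

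## III. Linear Convergence under Correlated Losses

In this section the costs are $m$-strongly convex with $L$-Lipschitz gradients, and $x^*$ is the minimizer of their sum.

**Proposition 1.** *Let Assumption 1 hold, let $\alpha\in(0,1)$, and suppose*
$$0<\rho\le\frac{(1-\alpha)\sqrt q}{16\,d\,\tau^{3/2}}\;m.\tag{4}$$
*Then, for every $z(0)$, we have $x_i(k)\to x^*$ almost surely and, for some constant $C$,*
$$\mathbb E\|x_i(k)-x^*\|^2\le C\left(1-\frac{\alpha(1-\alpha)\,q\,\rho\,\lambda_{\mathcal G}}{24\,\tau^2L}\right)^{\lfloor k/\tau\rfloor},\qquad i\in\mathcal V.$$

*Proof.* See Appendix A. ∎

**Remark 1 (Lyapunov function).** The analysis in [1] weights the distance to a fixed point by the inverse delivery probabilities. Our Lyapunov function is instead a dual objective that does not involve the channel. It is evaluated at a virtual iterate, in the spirit of [14].

## IV. Instability Caused by Channel Memory

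### A. A single link with memory

We say that the losses *destabilize* R-ADMM with relaxation $\alpha$ if there are $C,\gamma>0$ with the following property. For every $\rho>0$ there exist quadratic costs on $\mathbb R^6$ with $(\rho/C)I\preceq Q_i\preceq C\rho I$ such that, for Lebesgue-almost every $z(0)$,
$$\limsup_{k\to\infty}\frac1k\log\|x(k)-x^*\|\ge\gamma\qquad\text{almost surely}.$$
We also consider a minimal stability property.

**(S)** When $n=1$ and all costs are zero, $\mathbb E\|r(k)\|^2\to0$ for every $z(0)$.

**Proposition 2.** *Let $(1,2)$ be a link with $d_1,d_2\ge2$, and let it be a Gilbert–Elliott link with memory $\lambda\ne0$. Independently of it, let the other links deliver i.i.d. over time with positive probabilities, possibly equal to one. Let $\alpha\in(0,1)$.*

1. *If (S) holds, the losses destabilize R-ADMM.*
2. *(S) holds if $\mathcal G$ is a path or a cycle. On any graph, it holds if $|\lambda|$ is small enough, and also if $\alpha$ is small enough, the other parameters being fixed.*

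*Proof.* See Appendix B-C. ∎

Every connected graph other than a star has a link with $d_1,d_2\ge2$. If (S) fails, the zero costs already provide a counterexample. This gives an exact characterization.

**Corollary 1.** *Consider the setting of Proposition 2 with arbitrary $\lambda$, and fix $\alpha\in(0,1)$ and $\rho>0$. The residual $r(k)$ tends to zero in mean square for all convex quadratic costs and all $z(0)$ if and only if $\lambda=0$.*

*Proof.* For $\lambda=0$, sum (F2) over $k$. For $\lambda\ne0$, either (S) fails or part 1 applies. In the latter case $\mathbb E\|r(k)\|^2$ is unbounded. Otherwise $\mathbb E\|z(k)\|^2=O(k^2)$, and the Borel–Cantelli lemma would exclude exponential growth. ∎

The failure persists when all links have memory.

**Proposition 3.** *Let $\mathcal G$ be a cycle, or a path with at least four nodes. Let the links be independent Gilbert–Elliott links, each with its own parameters and with $0<p_{\rm b}<p_{\rm g}<1$. For all parameter vectors outside a proper algebraic subset, the losses destabilize R-ADMM for all but finitely many $\alpha\in(0,1)$.*

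*Proof.* See Appendix B-D. ∎

**Remark 2 (Mechanism).** Informally, on ill-conditioned problems the consensus value and the multipliers form a slow oscillator. Under i.i.d. losses, link $(i,j)$ contributes a scalar mass $1/p_{ij}$ to it. With memory, a packet meets its own echo while the channel state is still correlated with the earlier one. The mass then becomes a matrix involving the product of the two endpoints' responses, and this matrix need not be symmetric. Its antisymmetric part injects energy at first order in the frequency, whereas relaxation removes energy only at second order.

### B. Identical channels

The next result covers statistically identical links, and also stars. Its constants do not depend on $\alpha$.

**Proposition 4.** *Let $N\ge3$ and $0<p_{\rm b}<p_{\rm g}<1$. There are $\varepsilon_0,C_0>0$ such that the following holds for all $\alpha\in(0,1)$, $\varepsilon\in(0,\varepsilon_0]$ and $\rho>0$. Let all links be independent Gilbert–Elliott links with these delivery probabilities, each changing state with probability $\alpha\varepsilon$ per step. Then there exist quadratic costs on $\mathbb R^2$ with $(\rho\varepsilon/C_0)I\preceq Q_i\preceq(\rho C_0/\varepsilon)I$, and an initial condition, such that*
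$$\limsup_{k\to\infty}\frac1k\log\mathbb E\|x(k)-x^*\|^2>0.$$

*Proof.* See Appendix B-E. ∎

**Remark 3 (Two nodes).** The condition $N\ge3$ is necessary. For $N=2$ and smooth strongly convex costs, $U$ is a contraction in the norm $\max(\|z_{12}\|,\|z_{21}\|)$. The algorithm then converges whenever both links deliver infinitely often.

### C. Worst-case convergence rate

Let $R(\alpha,\rho)$ be the supremum of $\limsup_k(\mathbb E\|x(k)-x^*\|^2)^{1/k}$. The supremum runs over all $m$-strongly convex costs with $L$-Lipschitz gradients, all initial conditions, and all losses satisfying Assumption 1 with $\tau=1$ and $q=1/2$. Let $\kappa=L/m$.

**Proposition 5.** *For $N\ge3$ there are $c,C,C_1>0$, depending only on $\mathcal G$, such that $R(\alpha,\rho)>1$ whenever $\alpha\in(0,1)$ and $C_1m\le\rho\le L/C_1$. Moreover,*
$$1-\frac C\kappa\ \le\ \inf_{\alpha\in(0,1),\ \rho>0}R(\alpha,\rho)\ \le\ 1-\frac c\kappa .$$

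*Proof.* See Appendix B-F. ∎

**Remark 4 (Choice of the penalty).** For synchronous versions of ADMM, a penalty of order $\sqrt{mL}$ yields a complexity of order $\sqrt\kappa$ [15], [16]. For large $\kappa$, this choice lies inside the unstable range of Proposition 5, whatever $\alpha$ is. The proposition also shows that the linear dependence of the threshold (4) on $m$ cannot be improved.

## V. Conclusions and Future Directions

The unconditional stability of R-ADMM over lossy networks depends on the losses having no memory. Under correlated losses, a small penalty restores global linear convergence, and the resulting dependence on $\kappa$ is the best that any tuning can guarantee.

Two questions remain. The constant $C$ in Proposition 2 is not explicit, so we do not know how ill-conditioned a problem must be for a given channel to destabilize it. For identical channels, we have proved divergence only in mean square, and only when the sojourn times are long compared with $1/\alpha$.

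## Appendix A: Proof of Proposition 1

We define a Lyapunov function, bound its variation over one step and over one window, and then compare it with the residual.

*(i) Lyapunov function.* Put $\mu=m-\rho d$ and $\vartheta=\rho d/\mu$. By (4), $\vartheta\le(1-\alpha)\sqrt q/(15\tau^{3/2})$. The function $g_j=f_j-\frac{\rho d_j}2\|\cdot\|^2$ is $\mu$-strongly convex, so its conjugate $g_j^*$ has a $1/\mu$-Lipschitz gradient.

Let $W_j=-\sum_{i\in\mathcal N_j}z_{ij}$ and $\tilde x_j=\nabla g_j^*(W_j)$. Since $Z_j=W_j+2\rho\sum_iy_{ij}$, the optimality condition in (1) gives
$$x_j=\nabla g_j^*\Big(W_j-2\rho\sum_{i\in\mathcal N_j}r_{ij}\Big),\qquad \sum_j\|x_j-\tilde x_j\|^2\le\frac{4\vartheta^2}{d}\|r\|^2.\tag{5}$$
For $\xi\in\mathbb R^n$ define
$$V_\xi=\sum_j\big[g_j^*(W_j)+g_j(\xi)-\langle W_j,\xi\rangle\big]+\rho\sum_{\{i,j\}\in\mathcal E}\|y_{ij}-\xi\|^2\ \ge0 .$$
Because $\sum_jW_j=-2\rho\sum_{\mathcal E}y_{ij}$, we have $V_\xi=\sum_jg_j^*(W_j)+\rho\sum_{\mathcal E}\|y_{ij}\|^2+\sum_jf_j(\xi)$. Thus $V:=V_{x^*}$ satisfies $0\le V\le V_\xi$ for all $\xi$.

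*(ii) One step.* With $\delta=\alpha Br$, one step changes $W_j$ by $-2\rho\sum_i\delta_{ij}$ and $y_{ij}$ by $\delta_{ij}+\delta_{ji}$. The smoothness of $g_j^*$ and (5) give
$$
\begin{aligned}
V(k+1)-V(k)&\le-2\rho\langle r,\delta\rangle+4\rho\vartheta\|r\|\|\delta\|+2\rho(1+\vartheta)\|\delta\|^2\\
&\le-2\rho\alpha\big[(1-\alpha)\|Br\|^2-3\vartheta\|r\|\|Br\|\big]\\
&\le-\rho\alpha\Big[(1-\alpha)\|Br\|^2-\frac{9\vartheta^2}{1-\alpha}\|r\|^2\Big].
\end{aligned}\tag{6}
$$

*(iii) One window.* Let $S=\sum_t\|B(t)r(t)\|^2$, where sums over $t$ run over $k\le t<k+\tau$. Since $U-I$ is 2-Lipschitz, $\|r(t+1)-r(t)\|\le2\|B(t)r(t)\|$. Hence $\sum_t\|r(t)-r(k)\|^2\le2\tau(\tau-1)S$.

Compare each link that delivers in the window with its residual at its first delivery. This shows that the sum of $\|r_{ij}(k)\|^2$ over these links is at most $2S+4\tau(\tau-1)S\le4\tau^2S$. Writing $\mathbb E_k$ for the expectation given $\mathcal F_k$, Assumption 1 yields
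$$q\|r(k)\|^2\le4\tau^2\,\mathbb E_kS,\qquad \mathbb E_k\sum_t\|r(t)\|^2\le2\tau\|r(k)\|^2+4\tau^2\mathbb E_kS\le\frac{12\tau^3}q\,\mathbb E_kS.$$
Since $108\vartheta^2\tau^3/q\le(1-\alpha)^2/2$, summing (6) gives
$$\mathbb E_kV(k+\tau)\le V(k)-\frac{\rho\alpha(1-\alpha)q}{8\tau^2}\|r(k)\|^2.\tag{7}$$
Steps (i)–(iii) do not use the smoothness of $f_i$. So (7) also holds for strongly convex quadratic costs restricted to subspaces.

*(iv) Error bound.* Let $\xi$ be the average of the $x_j$. From $x_j-x_i=r_{ij}-r_{ji}$ we get $\sum_j\|x_j-\xi\|^2\le2\|r\|^2/\lambda_{\mathcal G}$. The $j$-th bracket in $V_\xi$ is at most $\frac L2\|\tilde x_j-\xi\|^2$. Using (5), $\lambda_{\mathcal G}\le2d$ and $\rho d\le L/16$,
$$V\le V_\xi\le\big[(2+8\vartheta^2)L+4\rho d\big]\frac{\|r\|^2}{\lambda_{\mathcal G}}\le\frac{3L}{\lambda_{\mathcal G}}\|r\|^2 .$$
With (7), this gives the stated contraction factor for $\mathbb EV$ over each window.

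Finally, $V\ge\frac\mu2\sum_j\|\tilde x_j-x^*\|^2+\rho\sum_{\mathcal E}\|y_{ij}-x^*\|^2$. By (5),
$$(1-2\vartheta)\|x_j-x^*\|\le\|\tilde x_j-x^*\|+\frac{2\rho}\mu\sum_i\|y_{ij}-x^*\|.$$
Thus $\|x_j-x^*\|^2$ and $\|r\|^2$ are bounded by multiples of $V$, and (6) bounds $V$ inside a window by a multiple of its initial value. This proves the mean-square bound. Its summability gives almost sure convergence. ∎

## Appendix B: Proofs of Section IV

### A. Markovian products of matrices

Let $s(k)$ be a stationary, irreducible, aperiodic finite chain with transition probabilities $\pi_{ss'}$ and stationary law $\pi_s$. For complex matrices $A(s)$, put $\Phi(k,t)=A(s(k-1))\cdots A(s(t))$ and
$$\gamma(A)=\lim_k\frac1k\,\mathbb E\log\|\Phi(k,0)\|,\qquad(\mathcal LX)_{s'}=\sum_s\pi_{ss'}A(s)X_sA(s)^*.$$
The operator $\mathcal L$ propagates second moments [17]. Jensen's inequality gives $\gamma(A)\le\frac12\log\operatorname{sr}\mathcal L$.

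We call $A$ *stable modulo $F$* if every $A(s)$ fixes the subspace $F$ pointwise and the induced matrices on the quotient have $\operatorname{sr}\mathcal L<1$. In that case $\Phi(k,t)$ converges in $L^2$ to a random projection $\Phi(\infty,t)$ onto $F$. For the system (3), stability modulo $\ker H$ is equivalent to $\mathbb E\|Hz(k)\|^2\to0$ for every $z(0)$. Indeed, $\mathcal L$ preserves positive semidefiniteness, and multiples of $(\pi_sI)_s$ dominate every semidefinite tuple.

**Lemma 1.** *Let $A_\varepsilon=A_0+\varepsilon A'+O(\varepsilon^2)$, with $A_0$ stable modulo $F$. Let $K=\mathbb E[\Phi(\infty,1)A'(s(0))]|_F$, where $\Phi$ refers to $A_0$, and let $\omega$ be the largest real part of an eigenvalue of $K$. Then $\operatorname{sr}\mathcal L_\varepsilon=1+2\varepsilon\omega+o(\varepsilon)$ as $\varepsilon\downarrow0$. The estimate is uniform when $A'$ and the constant in $O(\varepsilon^2)$ are bounded.*

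*Proof.* By the $L^2$ convergence and the mixing of the chain,
$$(\mathcal L_0^kX)_{s'}\to\pi_{s'}\sum_s\mathbb E\big[\Phi(\infty,0)X_s\Phi(\infty,0)^*\mid s(0)=s\big].$$
So the eigenvalue $1$ is semisimple, the other eigenvalues lie inside the unit disc, and this limit is the spectral projector. Its range consists of the tuples $(\pi_sY)_s$, with $Y$ an operator on $F$.

The eigenvalues of $\mathcal L_\varepsilon$ near $1$ are $1+\varepsilon\xi+o(\varepsilon)$, where $\xi$ ranges over the spectrum of the derivative of $\mathcal L_\varepsilon$ compressed by this projector [18, Ch. II]. The compression is $Y\mapsto KY+YK^*$, whose eigenvalues have largest real part $2\omega$. ∎

Lemma 1 bounds $\gamma$ only from above. Lower bounds will come from subharmonicity, an idea due to Herman [19]. If $A(s)$ depends holomorphically on a parameter, then $\gamma(A)$ is subharmonic or identically $-\infty$, because it is the decreasing limit of $2^{-j}\mathbb E\log\|\Phi(2^j,0)\|$. We use two classical facts about a subharmonic function $\varphi$ [20, §4.3 and §3.8].

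**(P1)** Let $\Omega$ be an open rectangle, $J\subset\Omega$ a segment and $0\in\Omega\setminus J$. There is $\omega_0>0$, depending only on $\Omega$ and $J$, with the following property. If $c,c'\ge0$, $\varphi\le c'$ on $\Omega$ and $\varphi\le-c$ on $J$, then $\varphi(0)\le c'-c\,\omega_0$.

**(P2)** If $\varphi$ is subharmonic near $0$, then $\limsup_{\eta\downarrow0}\varphi(\eta)=\varphi(0)$.

### B. An instability criterion

Let $B(k)$ be a function of a chain as above, with every link able to deliver, and let (S) hold. Fix an edge $\{1,2\}$. We work in $\mathbb C^3=\mathbb Ce_0\oplus\mathbb C^2$, and take $v_1=(1,0)^\top$ and $v_2=(1,1)^\top/\sqrt2$ in $\mathbb C^2$.

Let $c_1=1$, $c_2=\mathrm i$ and $a\in(0,1)$. For $i=1,2$, let $\hat T_i$ equal $a(I-v_iv_i^\top)$ on $\mathbb C^2$ and vanish on $e_0$. Define
$$T_i(\theta,\delta)=\begin{cases}\dfrac{1-\delta}{1+\theta^2}\,(e_0+\theta c_iv_i)(e_0+\theta\bar c_iv_i)^\top+\hat T_i,&i=1,2,\\[2mm] e_0e_0^\top,&i\ge3.\end{cases}$$
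These matrices are holomorphic near $(0,0)$. For real $\theta$ and $\delta\in[0,1]$ they are Hermitian and lie between $0$ and $I$.

At $(0,0)$ the system (3) splits into two parts. The $e_0$ part has zero costs, so it is stable modulo its fixed space by (S). The $\mathbb C^2$ part has costs with strong convexity modulus at least $\rho(1/a-1)$. For small $a$, condition (4) holds, and (7) shows that this part is also stable modulo its fixed space. We always take $a$ this small.

The fixed space is $F=F_0\oplus F_1$. Here $F_0$ is spanned by the constant vector $e_0$ and the $e_0$-valued flows with all $Z_i=0$. The space $F_1$ consists of the $\mathbb C^2$-valued flows with $Z_1\in\mathbb Cv_1$ and $Z_2\in\mathbb Cv_2$. Define
$$u(z)=\frac1M\sum_{(i,j)}e_0^\top z_{ij},\qquad\ell_i(z)=v_i^\top Z_i,\qquad\ell=\bar c_1\ell_1+\bar c_2\ell_2 .$$
Let $u_*\in F_0$ and $\ell_*\in F_1$ represent $u$ and $\ell$ on $F$. Finally, with $\Phi$ taken at $(0,0)$, set
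$$G=\mathbb E[\Phi(\infty,1)B(0)],\qquad g_0=\langle u_*,Gu_*\rangle,\qquad g_1=\langle\ell_*,G\ell_*\rangle.$$
The matrix $G$ is real and respects the splitting. Stationarity gives
$$\alpha\,GH=\mathbb E\Phi(\infty,1)-\mathbb E\Phi(\infty,0)=0.\tag{8}$$
Hence $G=G\Pi$, where $\Pi$ is the orthogonal projector onto $F$.

**Lemma 2.** *If $g_0>0$ and $g_1\notin\mathbb R$, the losses destabilize R-ADMM.*

*Proof.* We remove the neutral directions, compute the slow dynamics, show that $\gamma>0$, and regularize the costs.

*(i) Neutral directions.* Let $F'=\{z\in F:u(z)=\ell(z)=0\}$. Let $\Xi z$ be the flow with $(\Xi z)_{12}=-\ell_1(z)e_0=-(\Xi z)_{21}$ and zero elsewhere, so that $\Xi^2=0$. For $z\in F'$, the flow $z+\theta\Xi z$ satisfies $T_i(\theta,\delta)Z_i=0$ at every node. It is therefore fixed by $U(\theta,\delta)$.

With $A=I-\alpha BH(\theta,\delta)$, the matrices $(I-\theta\Xi)A(I+\theta\Xi)$ thus fix $F'$ pointwise. Let $\hat A(\theta,\delta)$ be the induced matrices on the quotient by $F'$. Then $\gamma(A)\ge\gamma(\hat A)$.

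*(ii) Slow dynamics.* Put $\theta=\varepsilon\zeta$ and $\delta=\varepsilon$, with $\zeta\in\mathbb C$. Let primes denote derivatives in $\varepsilon$ at $0$. For $j=1,2$,
$$T_j'=\zeta(c_jv_je_0^\top+\bar c_je_0v_j^\top)-e_0e_0^\top.$$
For $z\in F$ and $j=1,2$ we have $Z_j=d_ju(z)e_0+\ell_j(z)v_j$ and $\sum_iz_{ij}=d_ju(z)e_0-\ell_j(z)v_j$. Pairing $U'z$ with the elements of $F$ by means of (3), we find
$$\Pi U'z=2\big(\zeta\ell(z)-\sigma u(z)\big)u_*-2\zeta u(z)\,\ell_*,\qquad\sigma=d_1+d_2.\tag{9}$$
The conjugation adds $-\alpha\zeta BH\Xi$ to $A'$ on $F$, and this term does not contribute to $K$, by (8). In the coordinates $(u,\ell)$ of $F/F'$, the matrix of Lemma 1 is therefore
$$K=2\alpha\begin{pmatrix}-\sigma g_0&g_0\zeta\\-g_1\zeta&0\end{pmatrix}.$$
Its eigenvalue with largest real part is
$$\psi(\zeta)=\alpha\Big(-\sigma g_0+\sqrt{\sigma^2g_0^2-4g_0g_1\zeta^2}\Big),$$
with the principal square root. Since $g_1\notin\mathbb R$, the radicand avoids $(-\infty,0]$ for real $\zeta$. So $\psi$ is holomorphic near the real axis, $\psi(0)=0$, and $\operatorname{Re}\psi(\zeta)\to\infty$ as $\zeta\to+\infty$.

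*(iii) Positive exponent.* Choose $J=[\zeta_0,\zeta_0+1]$, with $\zeta_0>0$, on which $\operatorname{Re}\psi\ge1$. Choose a thin rectangle $\Omega\supset[0,\zeta_0+1]$ such that $\psi$ is holomorphic near its closure. For small $\varepsilon$ the function
$$\varphi_\varepsilon(\zeta)=\varepsilon^{-1}\gamma\big(\hat A(\varepsilon\zeta,\varepsilon)\big)-\operatorname{Re}\psi(\zeta)$$
is subharmonic on $\Omega$. By Lemma 1, $\varphi_\varepsilon\le o(1)$ uniformly on $\Omega$.

At $\zeta=0$, the vector $\ell_*\notin F'$ is fixed by all the matrices, so $\varphi_\varepsilon(0)\ge0$. By (P1), for small $\varepsilon$ we cannot have $\varphi_\varepsilon\le-1/2$ on all of $J$. Hence $\gamma(A)\ge\varepsilon/2$ for some real $\zeta\in J$. Fix these $\varepsilon$ and $\zeta$.

*(iv) Regularization.* Replace each $T_i$ by $T_i^\eta=(1-2\eta)T_i+\eta I$. The exponent is subharmonic in $\eta$ and positive at $0$. By (P2), it is positive for some $\eta\in(0,1/2)$. The matrices $Q_i=\rho d_i((T_i^\eta)^{-1}-I)$ lie between $\rho\eta I$ and $(\rho d/\eta)I$, and $x^*=0$.

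By Oseledets' theorem [21], almost surely $\frac1k\log\|z(k)\|\to\gamma(A)>0$ for all $z(0)$ outside a proper subspace. Fubini's theorem and (2) complete the proof. ∎

### C. Proof of Proposition 2

We compute $G$, check the hypotheses of Lemma 2, and then verify (S). The chain $s(k)$ is the pair formed by the hidden state and $B(k)$. In steps (i)–(iii), $U$ and $H$ are those of Appendix B-B at $(0,0)$.

*(i) The effective mass.* Let $p_{ij}=\mathbb E\beta_{ij}$ and $D=\mathbb EB$. Let $p_{12}+\chi(k)$ be the delivery probability of link $(1,2)$ in its current hidden state, and put
$$\nu=\mathbb E\chi^2>0,\qquad p'=p_{\rm g}+p_{\rm b}-p_{12}\in(0,1).$$
Since $\chi$ takes two values, $\chi^2=\nu+(p'-p_{12})\chi$ and $p_{12}p'-\nu=p_{\rm g}p_{\rm b}$. Let $E$ be the projector onto the block $(1,2)$, and let $D'$ be $D$ with $p_{12}$ replaced by $p'$.

Consider the forced recursion $z(k+1)=z(k)+\alpha B(k)(f-Hz(k))$, with $z(0)$ any function of the initial hidden state. Variation of constants gives $\mathbb Ez(k)/k\to\alpha Gf$.

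The moments $\bar z=\mathbb Ez$ and $\tilde z=\mathbb E[\chi z]$ can be given arbitrary initial values. As is usual for two-valued noise [22], they satisfy a closed system:
$$
\begin{aligned}
\bar z(k+1)&=\bar z+\alpha D(f-H\bar z)-\alpha EH\tilde z,\\
\tilde z(k+1)&=\lambda\big[(I-\alpha D'H)\tilde z+\alpha\nu E(f-H\bar z)\big].
\end{aligned}
$$
Let $\mathcal R=((1-\lambda)I+\lambda\alpha D'H)^{-1}$, and let $\Gamma$ be its diagonal block at link $(1,2)$. By (F2) and $|\lambda|<1$, $\mathcal R$ exists and has positive definite Hermitian part in the inner product weighted by $D'^{-1}$. So $\Gamma$ has positive definite Hermitian part. The same is then true of the block diagonal matrix $\mathcal M$ defined by
$$\mathcal M_{12}=p'\big(p_{\rm g}p_{\rm b}I+\nu(1-\lambda)\Gamma\big)^{-1},\qquad\mathcal M_{ij}=p_{ij}^{-1}I\quad\text{for }(i,j)\neq(1,2).\tag{10}$$

Given $f$, let $w\in F$ solve $\Pi\mathcal Mw=\Pi f$. Since $H$ has range $F^\perp$, we can choose $\bar z(0)$ with $f-H\bar z(0)=\mathcal Mw$. Take $\tilde z(0)=\lambda\alpha\nu\mathcal RE\mathcal Mw$. Using $\lambda\alpha D'H\mathcal R=I-(1-\lambda)\mathcal R$, substitution shows that $\tilde z$ stays constant and $\bar z(k)=\bar z(0)+k\alpha w$. Therefore
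$$G=(\Pi\mathcal M|_F)^{-1}\Pi .\tag{11}$$
In particular, $g_0>0$.

*(ii) The block $\mathcal M_{12}$ is not symmetric on $\mathbb C^2$.* Work in the $\mathbb C^2$ part, and suppose that $\mathcal R^{-1}z$ is supported on link $(1,2)$. On all other links,
$$z_{ij}=h_{ij}(Uz)_{ij},\qquad h_{ij}=\frac{\lambda\alpha p_{ij}}{1-\lambda+\lambda\alpha p_{ij}}.$$
Here $0<|h_{ij}|<1$, and $h_{ij}$ has the sign of $\lambda$.

Let $j\ge3$ be a neighbor of node 1. Since $T_j=0$ on $\mathbb C^2$, we have $z_{1j}=-h_{1j}z_{j1}$ and $z_{j1}=h_{j1}(\frac2{d_1}\hat T_1Z_1-z_{1j})$. Solving these equations and summing over $j$ gives
$$Z_1=z_{12}-b_1\tfrac2{d_1}\hat T_1Z_1,\qquad b_1=\sum_{j\in\mathcal N_1\setminus\{2\}}\frac{h_{1j}h_{j1}}{1-h_{1j}h_{j1}}>0.$$
Define $b_2$ in the same way at node 2. Then $(Uz)_{21}=-S_1z_{12}$ and $(Uz)_{12}=-S_2z_{21}$, where
$$S_i=I-\frac{2a}{d_i+2b_ia}\,(I-v_iv_i^\top).$$
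Together with $z_{21}=h_{21}(Uz)_{21}$, this yields
$$\Gamma^{-1}=(1-\lambda+\lambda\alpha p')I-\lambda\alpha p'h_{21}\,S_2S_1 .$$
The symmetric matrices $S_1$ and $S_2$ do not commute, and $\lambda\ne0$. So $\Gamma$ is not symmetric, and by (10) neither is $\mathcal M_{12}$.

*(iii) The number $g_1$ is not real.* Write $w=G\ell_*=w^{(1)}+\mathrm i\,w^{(2)}$. By (11), $w^{(j)}\in F_1$ is the real flow with $\langle w',\mathcal Mw^{(j)}\rangle=\ell_j(w')$ for all real $w'\in F_1$. Also $g_1=\langle\mathcal Mw,w\rangle$. Only the antisymmetric part of $\mathcal M_{12}$ contributes to the imaginary part. By step (ii), $\operatorname{Im}g_1$ is thus a nonzero multiple of $\det(w^{(1)}_{12},w^{(2)}_{12})$.

Suppose that a real combination $\hat w=t_1w^{(1)}+t_2w^{(2)}$ vanishes on the edge $\{1,2\}$. Introduce multipliers for the two constraints that define $F_1$ among flows. We obtain $\xi_1,\xi_2\in\mathbb R^2$ with $v_i^\top\xi_i=t_i$ such that, setting $\xi_i=0$ for $i\ge3$,
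$$(p_{ij}^{-1}+p_{ji}^{-1})\,\hat w_{ij}=\xi_i-\xi_j\qquad\text{on every edge}.$$
The edge $\{1,2\}$ gives $\xi_1=\xi_2$. Since $d_1,d_2\ge2$, the node sums of $\hat w$ at nodes 1 and 2 are positive multiples of this common vector. They are parallel to $v_1$ and $v_2$ respectively, so $\xi_1=\xi_2=0$ and $t_1=t_2=0$.

The determinant is therefore nonzero, and Lemma 2 proves part 1.

*(iv) Verification of (S).* On a path or a cycle with zero costs, $U$ permutes the links. Each update replaces an entry by a convex combination of itself and its predecessor on a cycle of this permutation. The range of the values on each such cycle never increases. It shrinks by a fixed factor over $M$ consecutive intervals of length $M\tau$ in each of which every link delivers. By Assumption 1, this event has conditional probability at least $q^{M^2}$. So the range decays exponentially in mean square, and (S) holds.

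On a general graph, (F2) gives (S) at $\lambda=0$. The condition $\operatorname{sr}\mathcal L<1$ on the quotient by $\ker H$ persists for small $|\lambda|$, by continuity.

For small $\alpha$, apply Lemma 1 on this quotient with $A_0=I$ and $\varepsilon=\alpha$. Then $K=-DH$, whose eigenvalues have negative real parts by (F1). ∎

### D. Proof of Proposition 3

The first argument in step (iv) above gives (S) for all parameters. In the $e_0$ part all the matrices $A(s)$ are stochastic, and $B(0)=I$ has positive probability. Hence $G$ has nonnegative entries and positive row sums on this part, so $g_0>0$. Fix an edge $\{1,2\}$ with $d_1=d_2=2$.

The matrices $X_s=\mathbb E[\Phi(\infty,0)\mid s(0)=s]$ solve
$$X_s=\sum_{s'}\pi_{ss'}X_{s'}A(s),\qquad X_s|_F=I.$$
This is a square linear system for the restrictions $X_s|_{F^\perp}$, and stability modulo $F$ makes its solution unique. The space $F$ does not depend on the parameters. By Cramer's rule, $\operatorname{Im}g_1$ is a rational function of the channel parameters, $\alpha$ and $a$. Its denominator does not vanish where stability holds.

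By Appendix B-C, the numerator is nonzero when only link $(1,2)$ has memory. So, for channel parameters outside a proper algebraic set, it is a nonzero polynomial in $(\alpha,a)$. For all but finitely many $\alpha$ it is then a nonzero polynomial in $a$, and it is nonzero at arbitrarily small values of $a$. Lemma 2 applies. ∎

### E. Proof of Proposition 4

We reduce the problem to an oscillator with randomly switching masses. The energy growth of such oscillators is a classical phenomenon [23].

*(i) Costs.* Since $N\ge3$, we can choose node 1 so that some edge is not incident to it. In $\mathbb R^2$, with basis $e_0,e_1$, put
$$T_1=\frac{(e_0+\varepsilon e_1)(e_0+\varepsilon e_1)^\top}{1+\varepsilon^2},\qquad T_i=e_0e_0^\top\quad(i\ne1).$$
Then replace each $T_i$ by $(1-2\eta\varepsilon)T_i+\eta\varepsilon I$, where $\eta>0$ will be fixed below. The bounds on $Q_i$ hold with $C_0=d/\eta$.

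At $\varepsilon=0$ the fixed space is $F=F_0\oplus F_1$, with $F_0$ as before and $F_1$ the space of all $e_1$-valued flows. Let $\ell(z)=e_1^\top Z_1$. The computation that gave (9) now gives, for $z\in F$,
$$\Pi U'z=2\ell(z)u_*-2u(z)\ell_*+O(\eta)\|z\|.$$

*(ii) Reduction.* Let $s\in\{{\rm g},{\rm b}\}^M$ collect the hidden states, and let $D_s$ be the corresponding matrix of delivery probabilities. Given the hidden states, the mean of $z(k)$ evolves with $A(s)=I-\alpha D_sH$. By Jensen's inequality and (2), it suffices to show that $\operatorname{sr}\mathcal L>1$ for these matrices.

The transition matrix is $I+\alpha\varepsilon\Delta+O(\alpha^2\varepsilon^2)$, where $(\Delta X)_s=\sum_{s'\sim s}(X_{s'}-X_s)$ and $s'\sim s$ means that one link differs. Write $\mathcal L=I+\alpha\mathcal H(\alpha,\varepsilon)$, where $\mathcal H$ is smooth for $\alpha\in[0,1]$. With $J_s=D_sH$ taken at $\varepsilon=0$,
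$$(\mathcal H(\alpha,0)X)_s=-J_sX_s-X_sJ_s^\top+\alpha J_sX_sJ_s^\top .$$
The eigenvalues are $-(\xi+\xi'-\alpha\xi\xi')$, with $\xi,\xi'$ eigenvalues of $J_s$. By (F1) and $p_{\rm g}<1$, they vanish only when $\xi=\xi'=0$.

So zero is a semisimple eigenvalue, isolated uniformly in $\alpha\in[0,1]$. Its projector is $X_s\mapsto\Pi_sX_s\Pi_s^\top$, where $\Pi_s$ projects onto $F$ along $D_sF^\perp$. One has $\Pi_sD_s=G_s:=(\Pi D_s^{-1}|_F)^{-1}\Pi$. The compression of $\partial_\varepsilon\mathcal H$ is therefore
$$(\mathcal KX)_s=(\Delta X)_s+K_sX_s+X_sK_s^\top,\qquad K_s=G_sU'|_F,$$
which does not depend on $\alpha$. Suppose that $\mathcal K$ has an eigenvalue with positive real part. Then so does $\mathcal H(\alpha,\varepsilon)$ for all small $\varepsilon>0$, uniformly in $\alpha$, and hence $\operatorname{sr}\mathcal L>1$. By continuity it suffices to find such an eigenvalue for $\eta=0$, and then fix a small $\eta>0$.

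*(iii) The switching oscillator.* For $\eta=0$, each $K_s$ vanishes where $u=\ell=0$. On the quotient it acts as
$$K_s=2\begin{pmatrix}0&g_0(s)\\-g_1(s)&0\end{pmatrix},\qquad g_0(s)=\langle u_*,G_su_*\rangle>0,\qquad g_1(s)=\sum_{j\in\mathcal N_1}\frac1{p_{1j}^{-1}+p_{j1}^{-1}},$$
where $p_{ij}$ are the entries of $D_s$. If $p_{ij}=p_{ji}$ on all edges, then $g_0(s)=1/\sum_{(i,j)}p_{ij}^{-1}$. Start from the state in which all links are good, and make bad both links of an edge not incident to node 1. This changes $g_0$ but not $g_1$, so $g_0/g_1$ is not constant.

On tuples of symmetric $2\times2$ matrices, $e^{t\mathcal K}$ preserves the semidefinite cone. By the Perron–Frobenius theorem for cones, $\mathcal KX=\omega X$ for some real $\omega$ and some nonzero tuple with $X_s\succeq0$.

Every $X_s$ is positive definite. Indeed, suppose $X_sv=0$ with $v\ne0$. Evaluating the equation as a quadratic form at $v$ gives $X_{s'}v=0$ for all $s'\sim s$, and hence for all $s'$. The equation then gives $X_{s'}K_{s'}^\top v=0$ for all $s'$. Since $K_{s'}^\top$ has no real eigenvector, $X=0$, a contradiction.

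Multiply the equation by $X_s^{-1}$, take traces and sum over $s$. Since $\operatorname{tr}K_s=0$, summing over unordered pairs gives
$$2^{M+1}\omega=\sum_{s\sim s'}\big[\operatorname{tr}(X_s^{-1}X_{s'})+\operatorname{tr}(X_{s'}^{-1}X_s)-4\big]\ge0 .$$
Equality forces all $X_s$ to equal one matrix $Y$, with $K_sY+YK_s^\top=0$. Then $g_0(s)/g_1(s)=Y_{11}/Y_{22}$ would be constant. Hence $\omega>0$. ∎

### F. Proof of Proposition 5

The upper bound is Proposition 1 with $\alpha=1/2$ and $\rho=m/(46d)$.

Apply Proposition 4 with $p_{\rm b}=1/2$, $p_{\rm g}=3/4$ and $\varepsilon=\varepsilon_0$, and put $C_1=C_0/\varepsilon_0$. These losses satisfy Assumption 1 with $\tau=1$ and $q=1/2$. So $R(\alpha,\rho)>1$ for $C_1m\le\rho\le L/C_1$.

For the other penalties, use reliable links and scalar quadratic costs. We may assume that $\kappa$ is large, since otherwise the lower bound is trivial.

- If $\rho<C_1m$, take $Q_i=L$ and $U_0=-P$.
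- If $\rho>L/C_1$, take $Q_i=m$, and let $U_0$ be the operator for zero costs.

In both cases $U_0$ is orthogonal and $\|U-U_0\|\le2C_1d/\kappa$. The fixed space of $U_0$ has dimension $|\mathcal E|$ in the first case and $|\mathcal E|-N+2$ in the second. That of $U$ has dimension $|\mathcal E|-N+1$, and the eigenvalue $1$ of $U$ is semisimple because $U$ is nonexpansive.

By the Bauer–Fike theorem and continuity of the eigenvalues, $U$ has an eigenvalue $\xi\ne1$ with $|\xi-1|\le2C_1d/\kappa$. Its eigenvector has $x\ne0$, since otherwise $Uz=-Pz$ and $\xi=\pm1$. Starting from the real or the imaginary part of this eigenvector gives
$$R(\alpha,\rho)\ge(1-\alpha|1-\xi|)^2\ge1-\frac{4C_1d}\kappa .\qquad∎$$
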